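\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Pd}{\check{\mathbb{P}}}
\newcommand{\defi}[1]{\emph{#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Meromorphic Milnor fibrations and transversality]
{Meromorphic Milnor fibrations and the topological invariance of transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}


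\begin{abstract}
We prove that transversality of two holomorphic germs $f$ and $g$, with
arbitrary singularities, depends only on the embedded topology of their zero
sets. It follows that the multilink of $f/g$ cannot be that of a holomorphic
germ unless $f$ and $g$ are transverse. We also answer, in every dimension, a
question of Bodin, Pichon and Seade, by giving a property that distinguishes
meromorphic monodromies from holomorphic ones.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

By Milnor's theorem \cite{Mi}, a holomorphic germ $h:(\C^n,0)\to(\C,0)$ fibres
the complement of its link $L_h$ in a small sphere:
\begin{equation}\label{eq:hol}
\Phi_h=\frac{h}{|h|}:\Sp_\epsilon\setminus L_h\longrightarrow \Sp^1 .
\end{equation}
A basic problem is to know how much complex geometry this topological picture
remembers. It remembers smoothness, by A'Campo's theorem \cite{AC}. According to
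the recent preprint \cite{Op}, it does not remember the multiplicity.

\bigskip

Let now $f,g:(\C^n,0)\to(\C,0)$ have no common factor, and let $F=f/g$.
Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM1,GLM2} attached to $F$ two
local Milnor fibrations, at the values $0$ and $\infty$. Bodin and Pichon
\cite{BP} showed that, for $F$ semitame, there is also a global one,
\begin{equation}\label{eq:mer}
\Phi_F=\frac{F}{|F|}:\Sp_\epsilon\setminus (L_f\cup L_g)\longrightarrow \Sp^1 .
\end{equation}
It fibres the multilink $L_f\cup -L_g$, which is also the multilink of the real
analytic germ $f\bar g$ studied by Pichon and Seade \cite{PS}.

In \cite{BPS}, Bodin, Pichon and Seade proved, under a further tameness
assumption, that (\ref{eq:mer}) is the result of gluing the two local
fibrations. For $n=2$ they observed that the gluing creates Dehn twists whose
sign never occurs in (\ref{eq:hol}). Their paper ends by asking whether some
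property distinguishes the monodromy of (\ref{eq:mer}) from holomorphic
monodromies in higher dimensions. The plane arguments are not available there:
the Nielsen invariants are specific to surfaces, and $L_f$ and $L_g$ have no
linking number, since they meet.

In this article we answer this question. We first consider the fibration
together with its multilink. Say that $f$ and $g$ are \emph{transverse} if no
hyperplane is a limit at $0$ of tangent hyperplanes both to the levels of $f$
and to the levels of $g$. Our main result, Theorem \ref{th:main}, says that this
analytic condition is topological. It holds exactly when the complement of
$\{fg=0\}$ is locally, up to homotopy, the product of the complements of
$\{f=0\}$ and $\{g=0\}$. It also holds exactly when $L_f\cup -L_g$ has locally
the homotopy type of a holomorphic multilink. Nothing is assumed on the
singularities. As a consequence, among the quotients of germs with at most
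isolated critical points, only $x_1/x_2$ has a holomorphic multilink.

We then forget the multilink and keep only the monodromy. For a holomorphic
germ, the exponents of the Alexander polynomials lie in a unimodular cone on
which the class of the fibration is positive. Theorem \ref{th:mon} rests on the
failure of this property for $f/g$, when $f$ and $g$ are irreducible and both
local fibrations have a non-trivial zeta function. We show in Section
\ref{sec:ex} that one non-trivial local fibration is not enough.

Our tool is the set of slopes of the pair $(f,g)$. It comes from the work of
Sabbah \cite{Sa}, Brian\c{c}on, Maisonobe and Merle \cite{BMM,Ma}, and Budur, van
der Veer, Wu and Zhou \cite{BVWZ}. The positivity of the slopes and their
relation with polar curves belong to that theory. See also Maugendre \cite{Mau}
for $n=2$, and Barlet and Maire \cite{BM} for $g$ smooth. The splitting of the
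complement of transverse germs is in the spirit of the theorem of Oka and
Sakamoto \cite{OS}. The new point is the converse: a single common limit of
tangent hyperplanes forces an oblique slope.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The global Milnor fibration and holomorphic germs}

Throughout, $n\geq2$ and $f,g:(\C^n,0)\to(\C,0)$ are non-zero germs without common
factor, not necessarily reduced. We write $V(h)=\{h=0\}$ and
$$V=V(f)\cup V(g),\qquad I=V(f)\cap V(g).$$
For a germ $h$ at $x$, let $U_x(h)$ be the complement of $V(h)$ in a small ball
centred at $x$. By the conic structure theorem, shrinking the ball is a homotopy
equivalence. Hence a homeomorphism between embedded germs induces homotopy
equivalences between their local complements, compatibly with inclusions. The
group $H_1(U_x(h);\Z)$ is free on the meridians of the irreducible components of
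$V(h)$. We denote by $[h]\in H^1(U_x(h);\Z)$ the class of $h/|h|$.

Let $M(F)$ be the set of points $x\notin V$ at which the gradient of $F$ is a
complex multiple of $x$. Following \cite{BP}, $F$ is \defi{semitame} if no
$c\in\C^*$ is the limit of $F$ along a sequence of $M(F)$ tending to $0$. In that
case (\ref{eq:mer}) is a locally trivial fibration \cite[Theorem 2.6]{BP}.

\begin{definition}
The germ $F$ is \defi{topologically holomorphic} if there are a holomorphic germ
$h$ and a germ of homeomorphism $\varphi$ of $(\C^n,0)$ such that
$\varphi(V)=V(h)$ and $\varphi^*[h]=[f]-[g]$.
\end{definition}

This does not require semitameness. By taking cones, it holds whenever a
homeomorphism of the sphere carries the multilink $L_f\cup-L_g$ to the multilink
of a holomorphic germ.

\begin{definition}
Let $F$ be semitame. We say that $F$ has \defi{holomorphic monodromy} if there
are a holomorphic germ $h:(\C^m,0)\to(\C,0)$, for some $m$, and a homotopy
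equivalence between the fibres of $\Phi_F$ and $\Phi_h$ which commutes with the
monodromies up to homotopy.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transversality of singular germs}
\label{sec:trans}

Let $\B$ be a small open ball centred at $0$, in which the critical points of $f$
lie in $V(f)$ and those of $g$ in $V(g)$. Let $\Pd^{n-1}$ be the projective space
of linear forms on $\C^n$. We use the same letter for a non-zero form and for
its class. Let $N_f\subset\B\times\Pd^{n-1}$ be the closure of
$$\{(y,df(y))\mid df(y)\neq0\}.$$
It is an irreducible analytic space of dimension $n$, proper over $\B$. Its fibre
$\Lambda_x(f)$ over $x$ is the set of limits at $x$ of tangent hyperplanes to the
levels of $f$.

\begin{definition}
The germs $f$ and $g$ are \defi{transverse at $x$} if
$\Lambda_x(f)\cap\Lambda_x(g)=\emptyset$. They are \defi{transverse} if this holds
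at $0$. We denote by $Z\subset\B$ the closed set of points where they are not
transverse.
\end{definition}

Thus $Z\setminus V=\{df\wedge dg=0\}\setminus V$.

We fix a complex analytic Whitney stratification of $\B$ in which $V(f)$, $V(g)$
and $\{0\}$ are unions of strata, and which satisfies Thom's condition for $f$
and for $g$ \cite{Hi}. If $S_x$ is the stratum of $x$, this condition reads:
\begin{equation}\label{eq:thom}
\text{if } x\in V(f) \text{ and } \xi\in\Lambda_x(f), \text{ then }
\xi \text{ vanishes on } T_xS_x,
\end{equation}
and likewise for $g$. After shrinking $\B$, there are finitely many strata, each
of them connected and with $0$ in its closure.

\begin{example}\label{ex:iso}
Two submersions are transverse if and only if $df\wedge dg(0)\neq0$. Two germs in
separate variables are always transverse. If $f$ has an isolated critical point,
then $df:(\C^n,0)\to(\C^n,0)$ is finite, hence open. So
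$\Lambda_0(f)=\Pd^{n-1}$, and $f$ is transverse to no germ.
\end{example}

\begin{example}\label{ex:per}
Transverse germs need not be in separate variables. Consider Perazzo's cubic
$f=x_0u^2+x_1uv+x_2v^2$ and $g=x_1$ on $\C^5$. The set $\Lambda_0(f)$ lies in the
quadric $\xi_0\xi_2=\xi_1^2$, which does not contain $dg$. So $f$ and $g$ are
transverse. But $f$ is homogeneous with linearly independent partial derivatives,
so every holomorphic vector field tangent to $V(f)$ vanishes at $0$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The slopes and the local Milnor fibrations of $F$}

For $(s,t)\in(\C^*)^2$, let $\mathcal L_{s,t}$ be the rank one local system on
$\B\setminus V$ whose monodromy along a loop $\gamma$ is
$s^{[f](\gamma)}t^{[g](\gamma)}$. For $x\in V$ we set
$$\Sigma_x(f,g)=\big\{(s,t)\mid H^*(U_x(fg);\mathcal L_{s,t})\neq0\big\},
\qquad \Sigma(f,g)=\bigcup_{x\in V}\Sigma_x(f,g).$$
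The sets $\Sigma_x(f,g)$ are Zariski closed. By Thom's isotopy lemma they are
constant along the strata. Hence the union is finite and does not change when
$\B$ is shrunk.

\begin{definition}
The pair $(f,g)$ has an \defi{oblique slope} if $\Sigma(f,g)$ contains a curve
$\{s^at^b=c\}$, with $c\in\C^*$ and $a,b$ positive integers.
\end{definition}

We recall two known results. Let $W^\sharp\subset T^*\B\times\C^2$ be the closure of
$$\Big\{\Big(x,\ \sigma\frac{df}{f}(x)+\tau\frac{dg}{g}(x),\ \sigma,\tau\Big)
\ \Big|\ x\notin V,\ (\sigma,\tau)\in\C^2\Big\}.$$

\begin{proposition}[\cite{BMM,Ma,BVWZ}]\label{prop:slopes}
Each irreducible component of $W^\sharp\cap\{fg=0\}$ meeting the fibre over $0$
projects in $\C^2$ to a line $a\sigma+b\tau=0$, with $a,b\in\N$ coprime. For each
such line, $\Sigma(f,g)$ contains a curve $\{s^at^b=c\}$ with $c\in\C^*$.
\end{proposition}

The first assertion is from \cite{BMM}. By \cite[Introduction]{Ma}, the image under
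$\exp(2\pi i\,\cdot)$ of the zero set of the local Bernstein--Sato ideal of $(f,g)$
is a union of curves $\{s^at^b=c\}$, whose exponents are exactly these pairs
$(a,b)$. By \cite[\S1.5]{BVWZ}, this image is $\Sigma(f,g)$. In the terminology of
\cite{Ma}, a pair with no oblique slope is ``without slopes''.

Now let $\pi$ be an embedded resolution of $V$ which is an isomorphism outside
$V$. For a component $E$ of $\pi^{-1}(V)$, let $a_E$ and $b_E$ be the orders of
$f\circ\pi$ and $g\circ\pi$ along $E$. Let $\chi_E$ be the Euler characteristic of
the set of points of $E\cap\pi^{-1}(0)$ lying on no other component. If this set is
not empty, then $a_E,b_E>0$, since $f(0)=g(0)=0$. We put
$$\zeta(s,t)=\prod_E(1-s^{a_E}t^{b_E})^{\chi_E}.$$
The local Milnor fibres $\mathcal M_F^0$ and $\mathcal M_F^\infty$ are the sets
$F^{-1}(c)\cap\B_\epsilon\setminus I$, for $c\in\C^*$ close to $0$ and to $\infty$.
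Let $\zeta_F^0$ and $\zeta_F^\infty$ be the zeta functions of their monodromies.
Their degrees are $\chi(\mathcal M_F^0)$ and $\chi(\mathcal M_F^\infty)$.

\begin{proposition}[\cite{GLM1,Sa}]\label{prop:zeta}
One has
$$\zeta_F^0(w)=\prod_{a_E>b_E}(1-w^{a_E-b_E})^{\chi_E},\qquad
\zeta_F^\infty(w)=\prod_{a_E<b_E}(1-w^{b_E-a_E})^{\chi_E}.$$
Moreover, the zeros and poles of $\zeta$ in $(\C^*)^2$ lie in $\Sigma_0(f,g)$.
\end{proposition}

The two formulas are the A'Campo formulas of \cite{GLM1}. By Sabbah's formula
\cite{Sa}, $\zeta^{\pm1}$ is, up to a unit of $\C[s^{\pm1},t^{\pm1}]$, the
alternating product of the orders of the Alexander modules of $U_0(fg)$. These
modules vanish outside $\Sigma_0(f,g)$ by Nakayama's lemma, which gives the last
assertion.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The results}

\begin{theorem}\label{th:main}
Let $f,g:(\C^n,0)\to(\C,0)$ be holomorphic germs without common factor. The
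following conditions are equivalent.
\begin{enumerate}
\item[\bf a)] The germs $f$ and $g$ are transverse.
\item[\bf b)] For every $x\in I$ near $0$, the diagonal map
$$U_x(fg)\longrightarrow U_x(f)\times U_x(g)$$
is a homotopy equivalence.
\item[\bf c)] For every $x\in I$ near $0$, there are non-zero holomorphic germs
$f',g':(\C^m,0)\to(\C,0)$, for some $m$, and a homotopy equivalence
$\theta:U_x(fg)\to U_0(f'g')$ with $\theta^*[f']=[f]$ and $\theta^*[g']=-[g]$.
\item[\bf d)] The pair $(f,g)$ has no oblique slope.
\end{enumerate}
When they hold, $F=f/g$ is semitame.
\end{theorem}

\begin{corollary}\label{cor:inv}
Suppose that a germ of homeomorphism of $(\C^n,0)$ maps $V(f)$ onto $V(f')$ and
$V(g)$ onto $V(g')$. Then $f$ and $g$ are transverse if and only if $f'$ and $g'$
are.
\end{corollary}

\begin{proof}
The germs $f'$ and $g'$ have no common factor, because $V(f')\cap V(g')$ has real
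codimension $4$. Condition b) is preserved by such a homeomorphism.
\end{proof}

\begin{corollary}\label{cor:link}
If $F$ is topologically holomorphic, then $f$ and $g$ are transverse. In
particular $F$ is not topologically holomorphic if $f$ or $g$ has an isolated
critical point. If both have at most isolated critical points, then $F$ is
topologically holomorphic if and only if $F=x_1/x_2$ in suitable coordinates.
\end{corollary}

\begin{proof}
A homeomorphism $\varphi$ with $\varphi(V)=V(h)$ maps irreducible components to
irreducible components \cite[Lemma A.8]{GL}. So $h=f'g'$, with
$V(f')=\varphi(V(f))$ and $V(g')=\varphi(V(g))$. The decomposition
$$H^1(U_0(fg);\Z)=H^1(U_0(f);\Z)\oplus H^1(U_0(g);\Z)$$
corresponds under $\varphi$ to the one for $f'g'$. Hence $\varphi^*[h]=[f]-[g]$ gives
$\varphi^*[f']=[f]$ and $\varphi^*[g']=-[g]$. The germs of $\varphi$ at the points
of $I$ then provide condition c). The other assertions follow from Example
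\ref{ex:iso}, and from the fact that conjugating $x_2$ exchanges the arguments of
$x_1/x_2$ and $x_1x_2$.
\end{proof}

The same proof applies to any homeomorphism between two embedded hypersurface
germs. If it preserves the complex co-orientation of some components and reverses
that of the others, then these two parts of the hypersurface are transverse.

For surfaces we obtain a complete classification.

\begin{corollary}\label{cor:three}
Let $n=3$. Then $F$ is topologically holomorphic if and only if, possibly after
exchanging $f$ and $g$, there are coordinates $(x,y,z)$ in which $g=z^q$ and $V(f)$
is a $\mu$-constant family of reduced plane curve germs with parameter $z$.
\end{corollary}

\begin{proof}
Such a family is topologically trivial over the $z$-axis \cite{LR,Ti}. A
trivialization followed by $z\mapsto\bar z$ shows that $F$ is topologically
holomorphic, with $h=f(x,y,0)z^q$. Conjugating all the variables then gives the same
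conclusion for $1/F$.

Conversely, by Corollaries \ref{cor:link} and \ref{cor:inv} we may assume that $f$
and $g$ are reduced and transverse. Let $\Gamma$ be a branch of the critical locus
of $f$, let $p\in\Gamma\setminus\{0\}$, and let $H$ be a plane transverse to $\Gamma$
at $p$. Then $f|_H$ has an isolated critical point at $p$. By Example \ref{ex:iso}
and (\ref{eq:thom}), $\Lambda_p(f)$ is the pencil of all planes containing
$T_p\Gamma$. Since the dimension of $\Lambda_x(f)$ is upper semicontinuous, we get
$\dim\Lambda_0(f)\geq1$ whenever $f$ is singular at $0$, and likewise for $g$. Any
two curves in $\Pd^2$ meet, so one of the germs is smooth, say $g=z$.

As $dz\notin\Lambda_x(f)$ for $x$ near $0$, no branch $\Gamma$ lies in $\{z=0\}$.
For the same reason $|f_z|\leq C(|f_x|+|f_y|)$, so the critical points of the
functions $f(\cdot,\cdot,z)$ are critical points of $f$. Thus $f(\cdot,\cdot,0)$ has
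at most an isolated critical point, and all the critical points of
$f(\cdot,\cdot,z)$ lie on its zero fibre. By the non-splitting theorem \cite{Le}
there is at most one of them, so the family is $\mu$-constant.
\end{proof}

The second theorem concerns the monodromy alone.

\begin{theorem}\label{th:mon}
Let $f$ and $g$ be irreducible and let $F=f/g$ be semitame. If $\zeta_F^0\neq1$ and
$\zeta_F^\infty\neq1$, then $F$ does not have holomorphic monodromy.
\end{theorem}

\begin{corollary}\label{cor:mu}
Let $n\geq3$, let $f$ and $g$ have isolated critical points, and let $F$ be
semitame. If $\mu(f)$ and $\mu(g)$ both exceed $\mu(f+tg)$ for generic $t$, then $F$
does not have holomorphic monodromy.
\end{corollary}

\begin{proof}
The germs are irreducible since $n\geq3$. By \cite{GLM2} (see also
\cite[Section 5]{BPS}), $\chi(\mathcal M^0_F)=(-1)^{n-1}(\mu(f)-\mu(f+tg))$, and
similarly for $\mathcal M_F^\infty$ with $\mu(g)$. So both zeta functions have
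non-zero degree.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary lemmas}

We use the following consequence of the curve selection lemma: if $u$ is
holomorphic and $u(0)=0$, then near $0$ the restriction of $u$ to each stratum is a
submersion outside $V(u)$.

\begin{lemma}\label{lem:inI}
Near $0$, one has $Z\cap V\subset I$.
\end{lemma}

\begin{proof}
Let $x\in V(f)\setminus V(g)$. The only element of $\Lambda_x(g)$ is $dg(x)$, which
does not vanish on $T_xS_x$. By (\ref{eq:thom}) it is not in $\Lambda_x(f)$. The case
$x\in V(g)\setminus V(f)$ is symmetric.
\end{proof}

The next lemma is the key to Theorem \ref{th:main}.

\begin{lemma}\label{lem:isol}
The origin is not an isolated point of $Z$.
\end{lemma}

\begin{proof}
Suppose that $Z\cap\B_r=\{0\}$ for a closed ball $\B_r\subset\B$. There are sequences
$x_k,y_k\to0$ such that $df(x_k)$ and $dg(y_k)$ are non-zero and have the same limit
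in $\Pd^{n-1}$. Set $v_k=y_k-x_k$. Choose invertible matrices $A_k\to\mathrm{Id}$
such that $A_k\,dg(y_k)$ is proportional to $df(x_k)$. In the interior of $\B_r$,
consider the analytic sets
\begin{align*}
Y_k&=\{x\mid df(x)\wedge A_k\,dg(x+v_k)=0\},\\
D_k&=\{x\mid df(x)=0 \text{ or } dg(x+v_k)=0\}.
\end{align*}
The closure of $Y_k\setminus D_k$ in the open ball is a union of components of
$Y_k$, so it is analytic. It contains $x_k$, and near $x_k$ it is defined by $n-1$
equations. Hence it has positive dimension, and it cannot be compact. Therefore there
is a point $z_k\in Y_k\setminus D_k$ with $|z_k|\geq r/2$.

Along a subsequence, $z_k\to z\in\B_r\setminus\{0\}$ and $df(z_k)\to\xi$ in
$\Pd^{n-1}$. Since $A_k\to\mathrm{Id}$, we also have $dg(z_k+v_k)\to\xi$. Since
$v_k\to0$, this gives $\xi\in\Lambda_z(f)\cap\Lambda_z(g)$. So $z\in Z$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:slice}
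Let $\ell$ be a linear form and let $x\in Z\cap I$ be close enough to $0$, with
$\ell(x)\neq0$. Let $H=\{\ell=\ell(x)\}$. Then the germs of $f|_H$ and $g|_H$ at $x$
have no common factor and are not transverse. Moreover
$\Sigma_y(f|_H,g|_H)=\Sigma_y(f,g)$ for all $y\in V\cap H$ near $x$.
\end{lemma}

\begin{proof}
Near $x$, the hyperplane $H$ is transverse to all the strata. So $I\cap H$ has
codimension $2$ in $H$, and the restrictions have no common factor. By Thom's isotopy
lemma, the inclusion $U_y(fg|_H)\subset U_y(fg)$ is a homotopy equivalence. This
proves the last assertion.

Let $E_f\subset N_f$ be the preimage of $V(f)$. It has pure dimension $n-1$. We may
shrink $\B$ so that each of its components meets the fibre over $0$. Then no
component of $E_f$ lies over $H$, because $0\notin H$. The preimage of $H$ in $N_f$
also has pure dimension $n-1$, so the complement of $E_f$ is dense in it. Hence every
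$\xi\in\Lambda_x(f)$ is a limit of $df(y)$ with $y\in H\setminus V(f)$. By
(\ref{eq:thom}) and the transversality of $H$ to $S_x$, we have $\xi|_H\neq0$.
Therefore $\xi|_H\in\Lambda_x(f|_H)$. The same holds for $g$, so an element of
$\Lambda_x(f)\cap\Lambda_x(g)$ restricts to an element of
$\Lambda_x(f|_H)\cap\Lambda_x(g|_H)$.
\end{proof}

The last two lemmas are standard. The first holds for any two non-zero germs.

\begin{lemma}\label{lem:pos}
For $x\in V$, the set $\Sigma_x(f,g)$ is contained in a finite union of curves
$\{s^at^b=1\}$ with $(a,b)\in\N^2\setminus\{0\}$. If $x\notin I$, one can take $ab=0$.
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of $\B\setminus V$ in the resolution. Then
$$H^*(U_x(fg);\mathcal L_{s,t})=H^*(\pi^{-1}(x);Rj_*\mathcal L_{s,t}).$$
The stalk of $Rj_*\mathcal L_{s,t}$ at a point $p\in\pi^{-1}(x)$ is the cohomology of
a torus with rank one coefficients. It vanishes unless $s^{a_E}t^{b_E}=1$ for every
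component $E$ through $p$. If $g(x)\neq0$, then $b_E=0$ for these components. If
$f(x)\neq0$, then $a_E=0$.
\end{proof}

\begin{lemma}\label{lem:semi}
Suppose that for each $c\in\C^*$ the function $|x|\,|dF(x)|$ has a positive lower
bound for $x$ near $0$ and $F(x)$ near $c$. Then $F$ is semitame.
\end{lemma}

\begin{proof}
Otherwise the curve selection lemma gives a real analytic path $p(u)$ with $p(0)=0$,
$p(u)\in M(F)$ for $u>0$, and $F(p(u))\to c\in\C^*$. The function $F\circ p$ is
analytic at $0$, so its derivative is bounded. If $k$ is the order of $p$, then
$$|(F\circ p)'|=|dF(p)|\,\frac{|\langle p',p\rangle|}{|p|}\sim\frac ku\,|p|\,|dF(p)|.$$
Hence $|p|\,|dF(p)|\to0$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the theorems}

The first three steps prove Theorem \ref{th:main} and the fourth proves Theorem
\ref{th:mon}.

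\bigskip
\noindent
\textbf{First step: transversality splits the complement.}

Assume a). As $Z$ is closed, we may assume $Z=\emptyset$. The hypothesis then holds
at every point of $I$, so it suffices to prove b) at $0$. We take $\epsilon$ so small
that all the spheres of radius at most $\epsilon$ are transverse to the strata.

For $v\in\C^n$ small, consider the three functions
$$|x|^2,\qquad \log|f(x)|,\qquad \log|g(x+v)|$$
of $x\in\B_\epsilon$. Given $\delta_0>0$, call them \emph{active} at $x$ if,
respectively,
$$|x|=\epsilon,\qquad 0<|f(x)|\leq\delta_0,\qquad 0<|g(x+v)|\leq\delta_0 .$$
We claim that for $\delta_0$ and $\eta$ small enough, and $|v|\leq\eta$, the
differentials of the active functions are linearly independent at every
$x\in\B_\epsilon$.

Suppose not. Letting $\delta_0$ and $\eta$ tend to $0$, we find $v_k\to0$ and
$x_k\to x$, with the same active functions for all $k$, and relations
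$$r_k\,d|x|^2(x_k)+\Re\Big(\alpha_k\frac{df}{|df|}(x_k)
+\beta_k\frac{dg}{|dg|}(x_k+v_k)\Big)=0 .$$
Here $r_k\in\mathbb R$, $\alpha_k,\beta_k\in\C$, $|r_k|+|\alpha_k|+|\beta_k|=1$, and
the terms of the inactive functions are omitted. Along a subsequence we obtain
$$r\,d|x|^2(x)+\Re(\alpha\xi+\beta\xi')=0,$$
where $\xi\in\Lambda_x(f)$ and $\xi'\in\Lambda_x(g)$ are unit forms. If $\alpha\neq0$
then $x\in V(f)$, and if $\beta\neq0$ then $x\in V(g)$. So $\alpha\xi+\beta\xi'$
vanishes on $T_xS_x$, by (\ref{eq:thom}). If $r\neq0$, then $x\in\Sp_\epsilon$ and
this sphere is tangent to $S_x$, which is excluded. Hence $r=0$ and
$\alpha\xi+\beta\xi'=0$ with $(\alpha,\beta)\neq0$. This gives $x\in Z$, and the claim
is proved.

For $0<\delta\leq\delta_0$, set
$$T_\delta=\{(x,y)\mid |x|\leq\epsilon,\ |y-x|\leq\eta,\ |f(x)|\geq\delta,\
|g(y)|\geq\delta\}.$$
By the claim and Ehresmann's theorem for manifolds with corners, the map
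$(x,y)\mapsto y-x$ makes $T_\delta$ a fibre bundle over the ball $\B_\eta$. So the
inclusion of the fibre over $0$ is a homotopy equivalence. Let $T(\epsilon,\eta)$ be
the union of the $T_\delta$. Every compact subset of it lies in some $T_\delta$.
Hence the diagonal map
\begin{equation}\label{eq:diag}
\B_\epsilon\setminus V\longrightarrow T(\epsilon,\eta)
\end{equation}
is a weak homotopy equivalence, for all $0<\eta\ll\epsilon\ll1$.

The sets $T(\epsilon,\eta)$ are the complements of $\{f(x)g(y)=0\}$ in a fundamental
system of neighbourhoods of $0\in\C^{2n}$. So are the products
$(\B_\rho\setminus V(f))\times(\B_\rho\setminus V(g))$. Choose nested sets
$$P'\subset T'\subset P\subset T,$$
with $T,T'$ of the first kind and $P,P'$ of the second. The inclusion $P'\subset P$ is
a homotopy equivalence, and $T'\subset T$ is a weak one by (\ref{eq:diag}). So
$T'\subset P$ is both surjective and injective on homotopy groups. Composing it with
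(\ref{eq:diag}) and applying Whitehead's theorem, we obtain b).

Finally, a) says that the angle between the complex lines of $df$ and $dg$ is bounded
below near $0$. With the Bochnak--\L ojasiewicz inequality $|f|\leq C|x|\,|df|$, this
gives constants $\kappa,\kappa'>0$ such that
$$\frac{|dF|}{|F|}=\Big|\frac{df}f-\frac{dg}g\Big|\geq\kappa\frac{|df|}{|f|}
\geq\frac{\kappa'}{|x|}.$$
So $F$ is semitame, by Lemma \ref{lem:semi}.

\bigskip
\noindent
\textbf{Second step: conjugating one factor.}

Assume b) and take $x\in I$ as the origin. On $\C^n\times\C^n$, the germs
$$f'(z,w)=f(z),\qquad g'(z,w)=\overline{g(\bar w)}$$
are holomorphic. By b), the map $\theta(z)=(z,\bar z)$ is a homotopy equivalence from
$U_x(fg)$ to $U_0(f'g')$. It satisfies $f'\circ\theta=f$ and $g'\circ\theta=\bar g$.
This proves c).

Assume c). For $x\in I$, the set $\Sigma_x(f,g)$ is the image of $\Sigma_0(f',g')$
under $(s,t)\mapsto(s,t^{-1})$. Apply Lemma \ref{lem:pos} to $(f',g')$ when $x\in I$,
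and to $(f,g)$ when $x\in V\setminus I$. We find that $\Sigma(f,g)$ lies in a finite
union of curves $\{s^at^{-b}=1\}$ with $(a,b)\in\N^2\setminus\{0\}$. A curve
$\{s^{a_0}t^{b_0}=c\}$ with $a_0,b_0>0$ meets each of them in a finite set. This
proves d).

\bigskip
\noindent
\textbf{Third step: a common limit hyperplane gives an oblique slope.}

We assume $0\in Z$ and show, by induction on $n$, that $(f,g)$ has an oblique slope.
This will prove that d) implies a).

Suppose first that $0$ is in the closure of
$Z\setminus V=\{df\wedge dg=0\}\setminus V$. Then there is a holomorphic arc
$\gamma(u)$ with $\gamma(0)=0$ and $\gamma(u)\in Z\setminus V$ for $u\neq0$. Along it
we can write
$$\frac{df}{f}(\gamma(u))=\rho(u)\,\frac{dg}{g}(\gamma(u)).$$
Let $a,b>0$ be the orders of $f\circ\gamma$ and $g\circ\gamma$. Evaluating both sides
on $\gamma'(u)$ shows that $\rho(u)\to a/b$. The points $(\gamma(u),0,1,-\rho(u))$
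belong to $W^\sharp$, and so does their limit $(0,0,1,-a/b)$. Hence one of the lines of
Proposition \ref{prop:slopes} is $a\sigma+b\tau=0$, and $(f,g)$ has an oblique slope.

Suppose now that $Z\subset V$ near $0$. By Lemmas \ref{lem:inI} and \ref{lem:isol},
there are points $x\neq0$ of $Z\cap I$ arbitrarily close to $0$. In particular
$n\geq3$, so this case does not occur for $n=2$. Take such a point $x$ and a coordinate
$\ell$ with $\ell(x)\neq0$. By Lemma \ref{lem:slice} and the induction hypothesis, the
pair $(f|_H,g|_H)$ has an oblique slope at $x$. By the last assertion of that lemma,
the corresponding curve lies in $\Sigma(f,g)$. Theorem \ref{th:main} is proved.

\bigskip
\noindent
\textbf{Fourth step: the cone of exponents.}

Let $f$ and $g$ be as in Theorem \ref{th:mon}. Grouping the factors of $\zeta$ with
proportional exponents, we write
$$\zeta(s,t)=\prod_{(a,b)}\zeta_{a,b}(s^at^b),$$
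where $a,b$ are coprime positive integers and $\zeta_{a,b}$ is a product of integer
powers of polynomials $1-w^k$. By Proposition \ref{prop:zeta},
$\zeta_F^0(w)=\prod_{a>b}\zeta_{a,b}(w^{a-b})$. As $\zeta_F^0\neq1$, some $\zeta_{a,b}$
with $a>b$ has a zero or a pole $c\in\C^*$. The curve $\{s^at^b=c\}$ occurs in the
divisor of no other factor. So it occurs in the divisor of $\zeta$, and it lies in
$\Sigma_0(f,g)$. In the same way, $\zeta_F^\infty\neq1$ gives a curve
$\{s^{a'}t^{b'}=c'\}\subset\Sigma_0(f,g)$ with $0<a'<b'$.

The meridians of $V(f)$ and $V(g)$ identify $H_1(U_0(fg);\Z)$ with $\Z^2$. The pair
$(s,t)$ is then the character $(k,l)\mapsto s^kt^l$ of this group. The class of
$\Phi_F$ is the linear form $\phi(k,l)=k-l$.

Suppose that $F$ has holomorphic monodromy. Passing to mapping tori, we get a homotopy
equivalence $\theta:U_0(fg)\to U_0(h)$ with $\theta^*[h]=\phi$. Since $H_1$ has rank
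two, $h=h_1^ph_2^q$ up to a unit, with $h_1,h_2$ irreducible and $p,q\geq1$. Their
meridians give a basis $m_1,m_2$ of $\Z^2$ with $\phi(m_1)=p$ and $\phi(m_2)=q$. Let
$C\subset\mathbb R^2$ be the closed convex cone spanned by $m_1$ and $m_2$.

By Lemma \ref{lem:pos} applied to $(h_1,h_2)$, every character in $\Sigma_0(f,g)$ is
trivial on one of finitely many non-zero lattice vectors of $C$. A curve
$\{s^at^b=c\}$ contains only finitely many characters that are trivial on a given
vector not proportional to $(a,b)$. Hence $(a,b)$ and $(a',b')$ lie in $C\cup-C$. The
form $\phi$ is positive on $C\setminus\{0\}$, so
$$(a,b)\in C\qquad\text{and}\qquad(-a',-b')\in C.$$
These two vectors are independent, since $D=ab'-a'b>0$. Moreover
$$(1,0)=\frac{b'}{D}\,(a,b)+\frac{b}{D}\,(-a',-b'),$$
with positive coefficients. So $(1,0)$ is interior to $C$, that is,
$(1,0)=k_1m_1+k_2m_2$ with integers $k_1,k_2\geq1$. Then
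$$1=\phi(1,0)=k_1p+k_2q\geq2 .$$
This contradiction proves Theorem \ref{th:mon}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two examples}
\label{sec:ex}

Let $n\geq3$ and $1\leq k\leq n-1$, and consider
$$f=\sum_{i\leq k}x_i^3+\sum_{i>k}x_i^2,\qquad
g=\sum_{i\leq k}x_i^2+\sum_{i>k}x_i^3 .$$
For $n=2$ these formulas give the germ studied at the end of \cite{BPS}. For
$c\in\C^*$, the germ $f-cg$ has a non-degenerate critical point. So
$|df-F\,dg|\geq\kappa|x|$ for some $\kappa>0$, when $x$ is near $0$ and $F(x)$ is near
$c$. Since $dF=(df-F\,dg)/g$ and $|g|\leq C|x|^2$, Lemma \ref{lem:semi} shows that $F$
is semitame. We have $\mu(f)=2^k$, $\mu(g)=2^{n-k}$ and $\mu(f+tg)=1$. By Corollary
\ref{cor:mu}, the monodromy of $\Phi_F$ is not that of a holomorphic germ, in any number
of variables, even up to homotopy.

\medskip

Now let $n\geq2$, let $Q(x)=x_1^2+\dots+x_{n-1}^2$, and consider
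$$f(x,y)=Q(x)+y^3,\qquad g(x,y)=y .$$
Both germs are irreducible. The quotient $F$ is weighted homogeneous of degree $4$ for
the weights $(3,\dots,3,2)$. So it is semitame, by Euler's relation and Lemma
\ref{lem:semi}. We have $\mu(f)=2$ and $\mu(f+tg)=0$, hence $\zeta_F^0\neq1$. The map
$\beta(u,y)=(yu,y)$ is an automorphism of $\{y\neq0\}$, and
$$F\circ\beta=y\,(Q(u)+y)=:h$$
is holomorphic. Moreover $\beta$ carries the $\mathbb R_{>0}$-action with weights
$(1,\dots,1,2)$ to the one with weights $(3,\dots,3,2)$. Each non-zero orbit of either
action meets $\Sp_\epsilon$ exactly once, transversally. Therefore $\beta$ induces an
isomorphism between the fibrations $\Phi_h$ and $\Phi_F$.

Thus Theorem \ref{th:mon} needs both local fibrations to be non-trivial. On the other
hand, this germ $F$ is not topologically holomorphic, by Corollary \ref{cor:link}. So in
every dimension the multilink detects meromorphic germs that the monodromy alone cannot
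detect.

\medskip

We have not classified the topologically holomorphic germs for $n\geq4$. By Theorem
\ref{th:main}, transversality is necessary, and it is sufficient up to homotopy. Example
\ref{ex:per} shows that it does not force the variables to separate analytically. One
may ask whether a topologically holomorphic germ $f/g$ always becomes a quotient of
germs in separate variables after a homeomorphism, as it does for $n=3$.

\end{document}
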